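# A short proof of the classification of manifolds with two static decompositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gutiérrez and Olea classified the static manifolds with complete base that carry a second standard static vector field, assuming that the base is positively curved at some point. We give a short, elementary proof with no induction on the dimension and no covering theory. The proof also shows that their list of metrics is complete without any curvature hypothesis. In particular, the Einstein hypothesis in their second classification theorem is unnecessary.

## 1. Introduction

All manifolds are smooth and connected. A *static manifold* is
$$M=L\times\mathbb R,\qquad g=g_L+\varepsilon f^2dt^2,$$
where $(L,g_L)$ is Riemannian, $f$ is a positive function on $L$, and $\varepsilon=\pm1$. A vector field is *standard static* if it is the field $\partial_t$ of some global decomposition of this form. We prove the main theorem of [GO].

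**Theorem 1** ([GO, Theorem 5.1]). *Let $L$ be complete with $\dim L\ge2$, and suppose that all sectional curvatures of $L$ at some point $p$ are positive. Let $V$ be a standard static field on $M$ that is linearly independent of $\partial_t$ at some point. Then, after a constant rescaling of $t$, there is a splitting $L=N\times\mathbb R\ni(x,s)$ in which one of the following holds. Here $\lambda$ is a positive function on $N$, $r>0$, and $\alpha,\beta,\gamma\in\mathbb R$.*

1. *$g=g_N+\lambda(x)^2ds^2+\varepsilon f(x)^2dt^2$ and $V=\partial_s$.*

2. *$g=g_N+\lambda(x)^2\big(ds^2+\varepsilon\cosh^2(rs)\,dt^2\big)$ and*
$$V=\Big(-\frac{\varepsilon}{r}\dot h(t)\tanh(rs)+\gamma\Big)\partial_t+h(t)\partial_s,$$
*where $h=\alpha\sin(rt+\beta)$ if $\varepsilon=-1$, and $h=\alpha e^{rt}+\beta e^{-rt}$ if $\varepsilon=1$.*

3. *$g=g_N+\lambda(x)^2\big(ds^2+\varepsilon e^{2rs}dt^2\big)$ and*
$$V=\Big(\frac{\varepsilon\alpha}{2r}e^{-2rs}-\frac{r\alpha}{2}t^2-r\beta t+\gamma\Big)\partial_t+(\alpha t+\beta)\partial_s .$$

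4. *$g=g_N+\lambda(x)^2(ds^2+\varepsilon\,dt^2)$ and $V=\gamma\partial_t+\partial_s$.*

### Previous results

Tod [T] studied three-dimensional metrics that are static in several ways. Sánchez and Senovilla [SS] proved that the static decomposition of a spacetime with compact base is unique.

For a complete base and no curvature hypothesis, [GO, Proposition 4.7] shows that either case 1 holds or
$$g=g_N+\lambda(x)^2\big(ds^2+\varepsilon c(s)^2dt^2\big),\tag{1}$$
with the function $c$ undetermined. Gutiérrez and Olea determine $c$ under the curvature hypothesis of Theorem 1 and, by a separate argument, when $M$ is Einstein [GO, Theorem 5.2].

Theirs is the only proof of Theorem 1 that I know. It studies the projections $W_t$ of $V$ to the slices $L\times\{t\}$, in the following stages:

- a covering theorem, proved by lifting geodesics (Proposition 2.2);
- a proof that the nonzero $W_t$ are standard static (Propositions 3.1, 4.1 and 4.2);
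- a classification when all the $W_t$ are proportional, which involves patching across the zero set of $g(V,\partial_t)$ (Proposition 4.4);
- a classification in dimension two (Corollary 4.6);
- an induction on $\dim L$.

### What is new

Write $X^\flat$ for the one-form dual to $X$. Call a Killing field $X\not\equiv0$ *gradient-like* if $X^\flat=\mu\,du$ for globally defined functions $u$ and $\mu$, with $\mu$ nowhere zero. Since $\partial_t^\flat=\varepsilon f^2dt$, standard static fields are gradient-like. This is the only property of them that we use.

Let $E$ be the real linear span of the vector fields $W_t$ on $L$, for $t\in\mathbb R$.

**Theorem 2.** *Let $L$ be complete with $\dim L\ge1$. Let $V$ be a gradient-like Killing field on $M$ that is not a constant multiple of $\partial_t$. Then $L=(N\times\mathbb R,\ g_N+\lambda(x)^2ds^2)$, where $N$ may be a point and $\partial_s\in E$, and the following hold.*

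*(i) If $V$ is everywhere orthogonal to $\partial_t$, then $V=\partial_s$ and $f=f(x)$.*

*(ii) Otherwise, after rescaling $t$, the metric is (1) with $c(s)=\cosh(rs)$, $e^{rs}$ or $1$, where $r>0$.*

So the list of metrics needs no curvature hypothesis, and [GO, Theorem 5.2] holds with the word "Einstein" deleted.

The new step is short. The Killing equations give $\ddot W_t=AW_t$ for an explicit operator $A$, so $A$ maps every element of $E$ to a Killing field. Applied to one suitable element, this forces $c''/c$ to be constant, whether or not the $W_t$ are proportional. Theorem 1 then follows by using Theorem 2 once for $M$ and once for $L$. The covering theorem, the patching, the two-dimensional case and the induction are not needed.

I keep several ideas from [GO]: the family $W_t$, the splitting along $\dot W_t$ by means of a monotone potential (their Theorem 3.2), the use of positive curvature to exclude a nonpositively curved fibre in $L$, and the final integration. An eigenvalue problem for $A$, written in terms of potentials, arises by separation of variables in Dobarro and Ünal [DU]. Related splitting theorems are due to He, Petersen and Wylie [HPW]. No result of these papers is used below.

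Besides the usual formula for the Lie derivative, the proofs of Theorems 1 and 2 use three textbook facts [O, Chapters 7 and 9].

- **(F1)** A Killing field $X$ is determined by the values of $X$ and $\nabla X$ at one point. In particular, the Killing fields form a finite-dimensional space.
- **(F2)** Killing fields on a complete Riemannian manifold are complete.
- **(F3)** In a Riemannian warped product $g_P+\nu^2g_F$ with $\dim F=2$, the planes tangent to the fibres have curvature $(K_F-|\nabla\nu|^2)/\nu^2$.

## 2. Preliminaries

**Lemma 3.** *A gradient-like Killing field $X$ has no zeros. If it is defined on a complete Riemannian manifold $L$, then $L=(N\times\mathbb R,\ g_N+\lambda(x)^2ds^2)$, with $N$ complete and $X=\partial_s$.*

*Proof.* Let $X^\flat=\mu\,du$. The tensor $\nabla X^\flat$ is skew, so it is determined by $dX^\flat=\mu^{-1}d\mu\wedge X^\flat$. At a zero of $X$ we would therefore have $\nabla X=0$, and (F1) would give $X\equiv0$.

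Thus $du$ never vanishes, and the components of the level sets of $u$ are the leaves of $X^\perp$. The flow $\varphi_s$ of $X$ is complete by (F2). It preserves $X$ and the metric, so it permutes the leaves. As $N$ ranges over the leaves, the sets $\bigcup_s\varphi_s(N)$ are open, cover $L$, and are pairwise equal or disjoint. By connectedness, each of them is $L$.

Fix a leaf $N$. Then $(x,s)\mapsto\varphi_s(x)$ is a local diffeomorphism from $N\times\mathbb R$ onto $L$. The function $u(\varphi_s(x))$ is independent of $x$, and it is strictly monotone in $s$ because $Xu=|X|^2/\mu\neq0$. Hence the map is injective. Since the $\varphi_s$ are isometries preserving $X$, the metric pulls back to $g_N+\lambda^2ds^2$, where $\lambda$ is the restriction of $|X|$ to $N$. Finally, $N$ is a closed submanifold of $L$, so it is complete. ∎

### The Killing equations

Let $V=W_t+a\,\partial_t$ be a Killing field on $M$, where $a\in C^\infty(M)$. A dot denotes $\partial/\partial t$, while $d_L$ and $\nabla$ denote the differential and gradient on $L$. We have
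$$0=\mathcal L_Vg=\mathcal L_{W_t}g_L+2\big(\dot W_t^\flat+\varepsilon f^2d_La\big)\,dt+2\varepsilon f^2\big(\dot a+W_t(\log f)\big)\,dt^2 .$$
So each $W_t$ is a Killing field on $L$, and
$$\dot W_t=-\varepsilon f^2\nabla a,\qquad \dot a=-W_t(\log f).\tag{2}$$
In particular, $E=0$ only if $V$ is a constant multiple of $\partial_t$. Eliminating $a$ from (2) gives
$$\ddot W_t=AW_t,\qquad\text{where}\quad AY:=\varepsilon f^2\,\nabla\big(Y(\log f)\big).\tag{3}$$

By (F1), $E$ is finite-dimensional, so it contains $\dot W_t$ and $\ddot W_t$. The operator $A$ is $\mathbb R$-linear and the $W_t$ span $E$, so (3) gives
$$A(E)\subset E.\tag{4}$$
Thus (3) is a linear ordinary differential equation in $E$ with constant coefficients, and **$t\mapsto W_t$ is real-analytic.**

Finally, suppose that $V$ is gradient-like, say $V^\flat=\mu\,d\tau$. Restricting to a slice gives $W_t^\flat=\mu\,d_L\tau$. Hence **every nonzero $W_t$ is gradient-like.**

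## 3. Proof of Theorem 2

If $a\equiv0$, then (2) says that $W_t=W$ is independent of $t$ and that $W(f)=0$. Lemma 3 applied to $W$ gives (i). Assume from now on that $a\not\equiv0$.

**Step 1. The space $E$ contains a gradient-like field $X$ such that $f^{-2}X^\flat$ is closed.**

If $\dot W_{t_0}\neq0$ for some $t_0$, then $X=\dot W_{t_0}$ has these properties by (2).

Otherwise $X=W_t\ne0$ is independent of $t$, and $a=a(t)$ by (2). Put $\eta=f^{-2}X^\flat$, a one-form on $L$. The form $\omega=f^{-2}V^\flat=\eta+\varepsilon a(t)\,dt$ is a function times $d\tau$, so
$$0=\omega\wedge d\omega=\eta\wedge d\eta+\varepsilon a(t)\,dt\wedge d\eta .$$
Contracting with $\partial_t$ at a time when $a(t)\ne0$ gives $d\eta=0$.

**Step 2. We have $f=\lambda(x)c(s)$ with $c''/c$ constant.**

Split $L$ by Lemma 3, so that $X=\partial_s$. Since $f^{-2}X^\flat=(\lambda/f)^2ds$ is closed and $N$ is connected, $f=\lambda(x)c(s)$ for a positive function $c$. Using $\nabla s=\lambda^{-2}\partial_s$, we find
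$$A\partial_s=\varepsilon\lambda^2c^2\,\nabla(c'/c)=\varepsilon k\,\partial_s,\qquad k(s):=cc''-(c')^2.\tag{5}$$
By (4), this field is Killing. But $\mathcal L_{k\partial_s}g_L=2k'\lambda^2ds^2$, so
$$0=k'=c^2\,(c''/c)' .$$

**Step 3. Normalization.**

We now have $c''=\kappa c$ with $\kappa$ constant, and $c>0$ on all of $\mathbb R$. This excludes $\kappa<0$. If $\kappa=0$, then $c$ is constant. If $\kappa=r^2>0$, then $c=C_1e^{rs}+C_2e^{-rs}$ with $C_1,C_2\ge0$. After a translation or reflection of $s$, the function $c$ is a positive multiple of $\cosh(rs)$, $e^{rs}$ or $1$. Rescaling $t$ removes this factor and does not change $E$. ∎

## 4. Proof of Theorem 1

**The space $E$ is one-dimensional.** Choose $t_0$ with $W_{t_0}\ne0$. By Lemma 3, $L$ is itself a Riemannian static manifold with complete base, with $W_{t_0}$ in the role of $\partial_t$. For $t$ near $t_0$ we have $g_L(W_t,W_{t_0})>0$ at $p$. So $W_t$ is gradient-like and is not everywhere orthogonal to $W_{t_0}$.

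Suppose that such a $W_t$ is not a constant multiple of $W_{t_0}$. Then Theorem 2(ii), applied to $L$ and $W_t$, makes $L$ a warped product whose fibre is a surface of curvature $-r^2$ or $0$. By (F3), the plane tangent to the fibre at $p$ has nonpositive curvature, contrary to hypothesis. Hence $W_t\in\mathbb RW_{t_0}$ for $t$ near $t_0$, and by analyticity for all $t$.

**Integration.** Apply Theorem 2 to $M$ and $V$. Alternative (i) is case 1. In alternative (ii) we have $E=\mathbb R\partial_s$, so $W_t=h(t)\partial_s$. Equations (2), (3) and (5) say that $a=a(s,t)$ and
$$\ddot h=\varepsilon kh,\qquad \partial_sa=-\varepsilon\dot h/c^2,\qquad \dot a=-hc'/c .$$
The first equation gives $h$, and the other two give $a$ up to a constant $\gamma$.

- If $c=\cosh(rs)$, then $k=r^2$. So $\ddot h=\varepsilon r^2h$ and $a=-\frac\varepsilon r\dot h\tanh(rs)+\gamma$. This is case 2.

- If $c=e^{rs}$, then $k=0$. So $h=\alpha t+\beta$ and $a=\frac{\varepsilon\alpha}{2r}e^{-2rs}-\frac{r\alpha}2t^2-r\beta t+\gamma$. This is case 3.

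- If $c=1$, then $h=\alpha t+\beta$ and $a=\gamma-\varepsilon\alpha s$. Since $V$ has no zeros, $\alpha=0$ and $\beta\neq0$. Taking $s/\beta$ and $t/\beta$ as coordinates, and replacing $\lambda$ by $|\beta|\lambda$ and $\gamma$ by $\gamma/\beta$, gives case 4. ∎

## 5. Complements

This section is not needed for Theorems 1 and 2.

### The role of the curvature hypothesis

The hypothesis was used only to prove $\dim E=1$, and for that it cannot be dropped. Take hyperbolic space with metric $z^{-2}(dy^2+dz^2+dt^2)$, $z>0$. Inversion in the unit sphere is an isometry. It carries $\partial_y$ to the standard static field
$$V=(t^2+z^2-y^2)\partial_y-2yz\,\partial_z-2yt\,\partial_t .$$
Here $W_t=W_0+t^2\partial_y$, so $\dim E=2$.

### The other main results of [GO]

The two remaining theorems of [GO, Section 5] do not assume completeness. They follow from the local form of our argument.

**Proposition 4.** *Let $\varepsilon=-1$, with $L$ not necessarily complete. Suppose that $V$ is a timelike Killing field with $V^\flat\wedge dV^\flat=0$ that is not a constant multiple of $\partial_t$. Then every point of $M$ has a neighbourhood of the form $(N\times S,\ g_N+\lambda^2g_S)$, where $S$ is a Lorentzian surface of constant curvature.*

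*Proof.* Since $V$ is timelike, $a\ne0$. The closedness argument in Step 1 uses only (2) and $V^\flat\wedge dV^\flat=0$. It therefore gives $X\in E\setminus\{0\}$ with $f^{-2}X^\flat$ closed. Then $dX^\flat=2\,d\log f\wedge X^\flat$, so $X$ has no zeros, as in Lemma 3.

Near any point of $L$, flowing a small connected piece $N$ of a leaf of $X^\perp$ gives $g_L=g_N+\lambda^2ds^2$ with $X=\partial_s$. The computation of Step 2 gives (1) there, and the curvature $-c''/c$ of the fibre is constant. ∎

**Corollary 5** ([GO, Theorem 5.7]). *Let $\varepsilon=-1$ and $\dim L\geq2$. Suppose that at some point no degenerate plane has zero lightlike sectional curvature. Then every timelike standard static field is a constant multiple of $\partial_t$.*

*Proof.* Otherwise Proposition 4 applies at that point. Take $v\neq0$ tangent to $N$ and a lightlike vector $n$ tangent to $S$. They span a degenerate plane. The warped product curvature formula [O, Proposition 7.42] gives, with a sign depending on the convention for $R$,
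$$g(R(v,n)n,v)=\pm\lambda^{-1}\operatorname{Hess}\lambda(v,v)\,g(n,n)=0 .$$
So this plane has zero lightlike sectional curvature, a contradiction. ∎

**Corollary 6** ([GO, Theorem 5.5]). *In Proposition 4, suppose that $M$ is four-dimensional and Einstein. Then near almost every point, either $M$ is a product of two surfaces of the same constant curvature, or*
$$g=\frac{du^2}{H(u)}+H(u)\,dv^2+u^2g_S,\qquad H(u)=k_1+\frac{k_2}u+k_3u^2,$$
*where $S$ has constant curvature and the $k_i$ are constants.*

*Proof.* Given Proposition 4, this is the classical computation behind Birkhoff's theorem. If $\operatorname{Ric}=\delta g$, the warped product Ricci formulas [O, Corollary 7.43] read
$$2\operatorname{Hess}\lambda=\lambda(K_N-\delta)g_N,\qquad \lambda\Delta\lambda+|\nabla\lambda|^2=K_S-\delta\lambda^2,$$
with all operators taken on $N$. If $\lambda$ is constant, both factors have curvature $\delta$.

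Otherwise $\nabla\lambda$ is a nonzero conformal field on the surface $N$. It is holomorphic in isothermal coordinates, so its zeros are isolated. The first equation gives $d|\nabla\lambda|^2=(\Delta\lambda)\,d\lambda$. Away from the zeros we can therefore write locally $u=\lambda$, $|\nabla u|^2=H(u)$ and $\Delta u=H'(u)$.

The second equation becomes $(uH)'=K_S-\delta u^2$, which gives the stated form of $H$. Also $\operatorname{div}(\nabla u/H)=0$, so locally $*du=H\,dv$ for some function $v$. Hence $g_N=du^2/H+H\,dv^2$. ∎
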